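\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\bar{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qv}{\langle B\rangle}
\newcommand{\Lip}{\mathrm{Lip}_b}

\title{Solvability and Comparison from One Estimate\\ for Reflected Stochastic Differential Equations\\ Driven by $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Lin's existence and uniqueness theorem for scalar reflected stochastic differential equations driven by $G$-Brownian motion (RGSDEs), and of the accompanying comparison theorem. Both follow from one contraction estimate in $M^p_G([0,T])$ and the fact that this space is a lattice. The argument needs no a priori bounds on solutions, no truncation of the coefficients and no application of It\^o's formula.
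\end{abstract}

\noindent\textbf{AMS subject classification:} 60H10.

\section{Introduction}

Diffusions with a reflecting boundary go back to Skorokhod \cite{S}. On a half-line, the reflected path is an explicit Lipschitz functional of the free path, so the reflected equation can be rewritten as an equation without constraint (see Anderson and Orey \cite{AO}). Convex domains were treated by Tanaka \cite{T} and non-convex ones by Lions and Sznitman \cite{LS}.

In Peng's theory of $G$-expectation \cite{P}, the volatility of the noise is only known to lie in an interval. Denis et al.\ \cite{DHP} represented this expectation as a supremum over a family of probability measures, which is in general not dominated. Equations without reflection were solved by Peng \cite{P} and Gao \cite{G}. The particular difficulty of this setting is that integrands must belong to a space $M^p_G$ defined by completion. Adaptedness and integrability do not guarantee this, and dominated convergence is not available to check it.

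Lin \cite{L} introduced the RGSDE
\begin{equation}\label{eq}
\left\{\begin{aligned}
&X_t=x+\int_0^t f_s(X_s)\,ds+\int_0^t h_s(X_s)\,d\qv_s+\int_0^t g_s(X_s)\,dB_s+K_t,\quad 0\le t\le T,\\
&X_t\ge S_t,\quad 0\le t\le T,\qquad \int_0^T(X_t-S_t)\,dK_t=0,
\end{aligned}\right.
\end{equation}
in which $S$ is a given obstacle and $K$ is increasing. For Lipschitz coefficients, existence and uniqueness are proved in \cite[Theorem 5.4]{L} and a comparison principle in \cite[Theorem 5.9]{L}. There, uniqueness comes from a priori estimates. For existence, the Picard iterates are bounded uniformly and shown to be Cauchy by the lemmas of Fatou and Gronwall, and their limit is then identified. For comparison, $G$-It\^o's formula is first extended to processes with an increasing part. It is applied to bounded data, and a truncation argument gives the general case. Luo \cite{Lu}, whose coefficients may depend on $K$, and recently Li \cite{Li}, who treats two nonlinear constraints, also rely on a priori estimates, Picard iteration and the extended formula. Lin and Soumana Hima \cite{LSH} treat non-convex domains, for bounded coefficients, by penalization and a fixed-point argument.

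Our aim is to prove both of Lin's theorems, in their full generality, from a single inequality. Let $Y(U)$ be the right-hand side of the first line of \eqref{eq}, with $U$ in place of $X$ and without $K$. For an equivalent norm on $M^p_G$, the process $R_t(U,V)=2\sup_{s\le t}|Y_s(U)-Y_s(V)|$ satisfies
\[
\|R(U,V)\|_\lambda\le\tfrac12\|U-V\|_\lambda .
\]
The reflections of $Y(U)$ and $Y(V)$ differ by at most $R(U,V)$, so Banach's theorem gives existence and uniqueness together. For two solutions with ordered data, we show that
\[
X^1\vee X^2-X^2\le R(X^1\vee X^2,X^2),
\]
and the same inequality forces $X^1\vee X^2=X^2$. The processes involved belong to $M^p_G$ because they are built from limits of finite maxima and minima. The proof works for $p\ge2$, while \cite{L} assumes $p>2$.

Several ingredients are borrowed. The weighted norm is due to Bielecki \cite{B}, and Peng uses it for equations without reflection \cite[Chapter 5]{P}. The sampling of a running maximum in Lemma \ref{max} comes from \cite[Section 4]{L}. The statement of Lemma \ref{comp} is in Bai and Lin \cite[Lemma 5.1]{BL}; we replace their partition of unity by McShane's formula \cite{M}. Section 4 follows the usual proof of Skorokhod's lemma \cite[Lemma 3.6.14]{KS}. The maximum of two solutions is familiar from proofs of pathwise uniqueness by local times \cite[Section IX.3]{RY}. What we add is the reduction of both theorems to one estimate, and in particular the pathwise bound above, which replaces the extended It\^o formula and the truncation. No result on reflected equations is assumed.

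Section 2 lists the standard facts that we use. Section 3 proves two closure properties of $M^p_G$, and Section 4 deals with the reflection of deterministic paths. The main results are stated and proved in Section 5.

\section{$G$-expectation and $G$-It\^o processes}

The material of this section is standard; see \cite{DHP,G,P,STZ}. We fix $T>0$ and $p\ge2$, and normalize the upper variance to $\overline\sigma^2=1$.

\subsection{$G$-expectation and the space $M^p_G$}

Let $B$ be the canonical process on the space $\Omega$ of continuous real paths starting at $0$. Let $\mathcal P_G$ be the family of probability measures that represents the $G$-expectation, and put
\[
\E[\xi]:=\sup_{\PP\in\mathcal P_G}E^\PP[\xi].
\]
A property holds \emph{quasi-surely} (q.s.) if it holds outside a Borel set that is null for every $\PP\in\mathcal P_G$.

Let $\Lip(\Omega_t)$ be the set of bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Its completion under $\E[|\cdot|^p]^{1/p}$ is $L^p_G(\Omega_t)$. The locally Lipschitz functions of polynomial growth used in \cite{L,P} give the same completion.

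\begin{definition}
A \emph{step process} has the form $\sum_{k<N}\xi_k\mathbf 1_{[t_k,t_{k+1})}$, where $0=t_0<\dots<t_N=T$ and $\xi_k\in L^p_G(\Omega_{t_k})$. It is \emph{elementary} if $\xi_k\in\Lip(\Omega_{t_k})$ for all $k$. The Banach space $M^p_G=M^p_G([0,T])$ is the completion of the step processes under
\[
\|\eta\|:=\Big(\int_0^T\E[|\eta_t|^p]\,dt\Big)^{1/p}.
\]
\end{definition}

As usual, elements of $M^p_G$ are regarded as progressively measurable processes, two of which are identified if they agree q.s.\ at almost every time. If both are q.s.\ continuous, their whole paths then agree q.s., as one sees from a countable dense set of times.

Elementary processes are bounded, and they are dense in $M^p_G$. Moreover, $L^p_G(\Omega_t)$ and $M^p_G$ are \emph{lattices}: they are stable under finite maxima and minima, and hence under absolute values. Indeed, this is true of $\Lip(\Omega_t)$ and of the elementary processes, and it passes to the completions because $|a\vee b-a'\vee b'|\le|a-a'|+|b-b'|$.

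\subsection{$G$-It\^o processes}

The variables $B_t$ and $\qv_t$ belong to $L^p_G(\Omega_t)$, and q.s.\ $0\le\qv_t-\qv_s\le t-s$ for all $s\le t$. By a \emph{$G$-It\^o process} we mean
\begin{equation}\label{ito}
Z_t=Z_0+\int_0^t a_s\,ds+\int_0^t b_s\,d\qv_s+\int_0^t c_s\,dB_s,\qquad Z_0\in\R,\quad a,b,c\in M^p_G,
\end{equation}
always taken in its q.s.\ continuous version. Under each $\PP\in\mathcal P_G$, the process $B$ is a continuous martingale with quadratic variation $\qv$, and the integrals in \eqref{ito} agree a.s.\ with the classical ones. The H\"older and Burkholder--Davis--Gundy inequalities, applied under each $\PP$, give the following bound (see \cite[Theorems 2.1 and 2.2]{G}).

\begin{lemma}\label{bdg}
Let $q\ge2$ and let the coefficients of \eqref{ito} belong to $M^q_G$. There is a constant $C_q>0$, depending only on $q$ and $T$, such that for $0\le r<t\le T$,
\[
\E\Big[\sup_{r\le s\le t}|Z_s-Z_r|^q\Big]\le C_q\,(t-r)^{\frac q2-1}\int_r^t\E\big[(|a_s|+|b_s|+|c_s|)^q\big]\,ds .
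\]
\end{lemma}

The next fact is needed only for the comparison principle.

\begin{lemma}\label{local}
Let $Z$ be given by \eqref{ito} and let $\PP\in\mathcal P_G$. Then $\PP$-a.s., simultaneously for all $0\le r<t\le T$, the following holds: if $a_s\ge0$, $b_s\ge0$ and $c_s=0$ for almost every $s\in[r,t]$, then $Z_r\le Z_t$.
\end{lemma}

\begin{proof}
Almost surely, a continuous local martingale is constant on every interval on which its quadratic variation is constant \cite[Proposition IV.1.13]{RY}. Apply this to $\int c\,dB$, whose quadratic variation is $\int c^2\,d\qv$, and recall that $0\le d\qv_s\le ds$.
\end{proof}

\section{Two closure properties of $M^p_G$}

We show that substitution into a Lipschitz coefficient is a limit of finite minima, and that the running maximum of a $G$-It\^o process is a limit of finite maxima.

\begin{lemma}\label{comp}
Let $\varphi:\Omega\times[0,T]\times\R\to\R$ satisfy $\varphi_\cdot(y)\in M^p_G$ for each $y$. Suppose that for each $t$, the function $\varphi_t(\cdot)$ is q.s.\ $L$-Lipschitz. Then $\varphi(U):=(\varphi_t(U_t))_{t\le T}$ belongs to $M^p_G$ for every $U\in M^p_G$.
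\end{lemma}

\begin{proof}
Let $D_n:=\{j/n: j\in\mathbb Z,\ |j|\le n^2\}$. By the lattice property,
\[
\eta^n:=\min_{y\in D_n}\big(\varphi(y)+L|U-y|\big)\in M^p_G .
\]
The term with index $y$ lies between $\varphi(U)$ and $\varphi(U)+2L|U-y|$. Hence, if $V$ is elementary and $n\ge\sup|V|$,
\[
0\le\eta^n-\varphi(U)\le 2L\operatorname{dist}(U,D_n)\le 2L\big(|U-V|+1/n\big).
\]
Thus $\limsup_n\|\eta^n-\varphi(U)\|\le2L\|U-V\|$, which is arbitrarily small by density.
\end{proof}

For a path or a process $Z$, we write
\[
Z^*_t:=\sup_{s\le t}Z_s^+ .
\]
Clearly,
\begin{equation}\label{lip}
|Z^*_t-W^*_t|\le\sup_{s\le t}|Z_s-W_s| .
\end{equation}

\begin{lemma}\label{max}
For every $G$-It\^o process $Z$, there are step processes $Z^n$ such that
\begin{equation}\label{unif}
\E\Big[\sup_{t<T}|Z_t-Z^n_t|^p\Big]\longrightarrow0 .
\end{equation}
Consequently, $Z$ and $Z^*$ belong to $M^p_G$.
\end{lemma}

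\begin{proof}
By density and Lemma \ref{bdg} with $q=p$, the process $Z$ is a limit, in the sense of \eqref{unif}, of $G$-It\^o processes with elementary coefficients. To prove \eqref{unif}, we may therefore assume that $a,b,c$ are elementary. Then $Z_t-Z_0$ is a finite sum of increments of time, $\qv$ and $B$ within $[0,t]$, multiplied by elements of $\Lip(\Omega_t)$. So $Z_t\in L^p_G(\Omega_t)$. With $t_k=kT/n$, define the step process $Z^n:=Z_{t_k}$ on $[t_k,t_{k+1})$. The coefficients are bounded, so Lemma \ref{bdg} with $q=2p$ gives
\[
\E\Big[\sup_{t<T}|Z_t-Z^n_t|^{2p}\Big]\le\sum_{k<n}\E\Big[\sup_{t_k\le t\le t_{k+1}}|Z_t-Z_{t_k}|^{2p}\Big]=O(n^{1-p}),
\]
and \eqref{unif} follows.

Now let $Z$ be any process satisfying \eqref{unif}. If $Z^n$ has the values $\xi_k$, then $(Z^n)^*$ has the values $\max_{j\le k}\xi_j^+\in L^p_G(\Omega_{t_k})$, so it is again a step process. By \eqref{lip} and \eqref{unif}, both $\|Z-Z^n\|$ and $\|Z^*-(Z^n)^*\|$ tend to $0$.
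\end{proof}

\section{Reflected paths}

This section is deterministic. Let $w$ and $\ell$ be continuous functions on $[0,T]$ with $\ell_0\le w_0$. A \emph{reflection of $w$ above $\ell$} is a pair $(z,k)$ in which $k$ is continuous and nondecreasing, $k_0=0$, and
\[
z=w+k\ge\ell,\qquad\int_0^T(z_t-\ell_t)\,dk_t=0 .
\]

\begin{lemma}\label{cross}
Let $(z^i,k^i)$ be a reflection of $w^i$ above $\ell^i$, $i=1,2$, where $w^1_0\le w^2_0$ and $\ell^1\le\ell^2$. If $z^1_t>z^2_t$, there is $\tau\in[0,t)$ such that $z^1>z^2$ on $(\tau,t]$ and
\[
z^1_t-z^2_t\le(w^1_t-w^1_\tau)-(w^2_t-w^2_\tau).
\]
\end{lemma}

\begin{proof}
Since $z^1_0\le z^2_0$, there is a last time $\tau<t$ at which $z^1=z^2$. On $(\tau,t]$ we have $z^1>z^2\ge\ell^2\ge\ell^1$. Hence $k^1_t=k^1_\tau$, while $k^2_t\ge k^2_\tau$. Taking the increment of $z^1-z^2$ over $[\tau,t]$ gives the inequality.
\end{proof}

\begin{lemma}[Skorokhod]\label{sk}
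There is exactly one reflection of $w$ above $\ell$. It is given by $k=(\ell-w)^*$ and $z=w+k$.
\end{lemma}

\begin{proof}
This $k$ is continuous and nondecreasing, with $k_0=0$ and $k\ge\ell-w$. If $z_t>\ell_t$, then $\ell-w<k_t$ near $t$, so $k$ is constant near $t$. Thus $dk$ does not charge $\{z>\ell\}$. Uniqueness is Lemma \ref{cross} with $w^1=w^2$ and $\ell^1=\ell^2$.
\end{proof}

\section{Solvability and comparison for scalar RGSDEs}

\subsection{Formulation of the problem}

We work under the assumptions of \cite[Section 5.1]{L}, with $p=2$ also allowed:
\begin{itemize}
\item[(A1)] $x\in\R$.
\item[(A2)] The functions $f,h,g:\Omega\times[0,T]\times\R\to\R$ satisfy $f_\cdot(y),h_\cdot(y),g_\cdot(y)\in M^p_G$ for each $y\in\R$.
\item[(A3)] There is $L>0$ such that for each $t$, q.s.,
\[
|f_t(y)-f_t(y')|+|h_t(y)-h_t(y')|+|g_t(y)-g_t(y')|\le L|y-y'|,\qquad y,y'\in\R .
\]
\item[(A4)] $S$ is a $G$-It\^o process with coefficients in $M^p_G$, and $S_0\le x$.
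\end{itemize}
A \emph{solution} is a pair $(X,K)\in M^p_G\times M^p_G$ such that, q.s., $K$ is continuous and nondecreasing, $K_0=0$, and \eqref{eq} holds. The integral against $dK$ is the pathwise Stieltjes integral.

For $U\in M^p_G$, Lemma \ref{comp} allows us to define the $G$-It\^o process
\[
Y_t(U):=x+\int_0^t f_s(U_s)\,ds+\int_0^t h_s(U_s)\,d\qv_s+\int_0^t g_s(U_s)\,dB_s .
\]
Thus a pair $(X,K)\in M^p_G\times M^p_G$ is a solution exactly when it is q.s.\ a reflection of $Y(X)$ above $S$.

\subsection{The contraction estimate}

For $U,V\in M^p_G$ and $\lambda>0$, put
\[
R_t(U,V):=2\sup_{s\le t}|Y_s(U)-Y_s(V)|,\qquad
\|\eta\|_\lambda:=\Big(\int_0^Te^{-\lambda t}\,\E[|\eta_t|^p]\,dt\Big)^{1/p}.
\]
The norm $\|\cdot\|_\lambda$ is equivalent to $\|\cdot\|$.

\begin{proposition}\label{key}
There is $\lambda>0$, depending only on $p$, $T$ and $L$, such that
\[
\|R(U,V)\|_\lambda\le\tfrac12\|U-V\|_\lambda\qquad\text{for all }U,V\in M^p_G .
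\]
\end{proposition}

\begin{proof}
Let $A:=(2L)^pC_pT^{p/2-1}$. By Lemma \ref{bdg} and (A3),
\begin{equation}\label{R}
\E[R_t(U,V)^p]\le A\int_0^t\E[|U_s-V_s|^p]\,ds .
\end{equation}
Multiply by $e^{-\lambda t}$ and integrate over $[0,T]$. Since $\int_s^Te^{-\lambda t}dt\le e^{-\lambda s}/\lambda$, we obtain $\|R(U,V)\|_\lambda^p\le(A/\lambda)\|U-V\|_\lambda^p$. Take $\lambda=2^pA$.
\end{proof}

\subsection{Existence and uniqueness result}

\begin{theorem}\label{main}
Let $p\ge2$ and assume \textup{(A1)--(A4)}. Then \eqref{eq} has a solution $(X,K)\in M^p_G\times M^p_G$, and any two solutions have q.s.\ the same paths on $[0,T]$.
\end{theorem}

\begin{proof}
Define
\[
\Lambda(U):=Y(U)+(S-Y(U))^* .
\]
By Lemma \ref{max}, both terms belong to $M^p_G$ whenever $U$ does. By \eqref{lip},
\[
|\Lambda(U)-\Lambda(V)|\le R(U,V).
\]
So Proposition \ref{key} shows that $\Lambda$ is a contraction of the Banach space $(M^p_G,\|\cdot\|_\lambda)$, and it has a unique fixed point $X$.

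Represent $X$ by the continuous process $\Lambda(X)$; by \eqref{R}, the choice of representative does not affect $Y(X)$. Put $K:=(S-Y(X))^*\in M^p_G$. By Lemma \ref{sk}, $(X,K)$ is q.s.\ the reflection of $Y(X)$ above $S$, so it is a solution.

If $(X',K')$ is any solution, Lemma \ref{sk} gives $K'=(S-Y(X'))^*$, and therefore $X'=\Lambda(X')$. Hence $X'=X$ and $K'=K$ in $M^p_G$. These processes are continuous, so their paths agree q.s.
\end{proof}

\begin{remark}
The estimates of \cite[Proposition 5.1 and Theorem 5.2]{L} were not needed, but they can be read off afterwards. For a continuous $V\in M^p_G$, the contraction property gives $\|X-V\|_\lambda\le2\|\Lambda(V)-V\|_\lambda$. Since $|X-V|\le R(X,V)+|\Lambda(V)-V|$, it follows from \eqref{R} that
\[
\E\Big[\sup_{t\le T}|X_t-V_t|^p\Big]\le C\,\E\Big[\sup_{t\le T}|\Lambda(V)_t-V_t|^p\Big],\qquad C=C(p,T,L).
\]
For the moment bound, take $V=0$ and recall that $K=X-Y(X)$. For stability, take for $V$ the solution corresponding to another set of data. In both cases, Lemma \ref{bdg} bounds the right-hand side in terms of the coefficients and the obstacles.
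\end{remark}

\begin{remark}
The It\^o form of the obstacle is used only through \eqref{unif}, a property that is stable under sums. Theorem \ref{main} and Theorem \ref{ct} below therefore hold for every q.s.\ continuous $S$ with $S_0\le x$ that is a limit of step processes in the sense of \eqref{unif}. Obstacles that are not $G$-It\^o processes are also considered in \cite[Remark 5.5]{L} and in \cite{Li}.
\end{remark}

\subsection{Comparison principle}

We now apply Proposition \ref{key} a second time, to the pair $(X^1\vee X^2,X^2)$.

\begin{theorem}\label{ct}
For $i=1,2$, let the data $(x^i,f^i,h^i,g,S^i)$ satisfy \textup{(A1)--(A4)}, and let $(X^i,K^i)$ be the corresponding solution. Suppose that
\begin{itemize}
\item[\textup{(1)}] $x^1\le x^2$, and $S^1\le S^2$ on $[0,T]$, q.s.;
\item[\textup{(2)}] for each $t$ and $y$, $f^1_t(y)\le f^2_t(y)$ and $h^1_t(y)\le h^2_t(y)$, q.s.
\end{itemize}
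Then, q.s., $X^1_t\le X^2_t$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Let $Y^i$ be the map $Y$ for the $i$-th set of data, and let $R$ and $\lambda$ refer to the second set. Put $U:=X^1\vee X^2\in M^p_G$. We claim that for every $\PP\in\mathcal P_G$, almost surely,
\begin{equation}\label{claim}
0\le U_t-X^2_t\le R_t(U,X^2),\qquad 0\le t\le T .
\end{equation}

The $G$-It\^o process $Z:=Y^2(U)-Y^1(X^1)$ has the coefficients
\[
a=f^2(U)-f^1(X^1),\qquad b=h^2(U)-h^1(X^1),\qquad c=g(U)-g(X^1).
\]
By continuity in $y$, for each $t$ the inequalities in (2) hold q.s.\ for all $y$ at once. On the set $\{X^1>X^2\}$ we have $U=X^1$, and hence $a\ge0$, $b\ge0$ and $c=0$, up to a $dt\otimes\PP$-null set. By Fubini's theorem and Lemma \ref{local}, $\PP$-almost every path has the following property: $Z_r\le Z_t$ whenever $X^1>X^2$ on $(r,t]$.

Fix such a path, on which (1) and both equations hold, and fix $t$. If $X^1_t\le X^2_t$, then \eqref{claim} is trivial. Otherwise, take $\tau$ from Lemma \ref{cross}. The property above holds for all intervals at once, so $Z_\tau\le Z_t$, although $\tau$ need not be a stopping time. Writing $[W]:=W_t-W_\tau$, we obtain
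\[
U_t-X^2_t=X^1_t-X^2_t\le[Y^1(X^1)]-[Y^2(X^2)]\le[Y^2(U)]-[Y^2(X^2)]\le R_t(U,X^2).
\]
This proves \eqref{claim}.

As \eqref{claim} holds under every $\PP\in\mathcal P_G$, Proposition \ref{key} gives
\[
\|U-X^2\|_\lambda\le\|R(U,X^2)\|_\lambda\le\tfrac12\|U-X^2\|_\lambda<\infty .
\]
Thus $U=X^2$ in $M^p_G$. Both processes are continuous, so q.s.\ $X^1\vee X^2=X^2$ on $[0,T]$.
\end{proof}

\end{document}
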